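# Thermally induced demixing of a two-dimensional Bose-Bose mixture beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when heating separates a uniform two-dimensional Bose mixture that is miscible at $T=0$. We study the equilibrium ensemble of the stochastic Gross-Pitaevskii equation at large phase-space density, with no closure approximation and with bounds uniform in the ultraviolet cutoff. We first prove that the free energy equals the convex envelope of the Bogoliubov free energy, up to a vanishing error. We then prove that a first-order demixing transition occurs near the $T=0$ threshold whenever $m_1^2g_{11}\neq m_2^2g_{22}$. Its temperature and the coexisting compositions are obtained in closed form and are asymptotically exact. In a symmetric mixture the thermal driving force cancels, and no macroscopic separation occurs along the instability line of Hartree-Fock theory.

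## I. Introduction

Two repulsive Bose gases mix at $T=0$ if their couplings satisfy $g_{12}^2<g_{11}g_{22}$ [1]. Whether heating can separate such a mixture has been disputed. In three dimensions, Popov theory predicts that it can [2], also for unequal masses and couplings [3]. Large-$N$ and Hartree-Fock-Bogoliubov calculations reach similar conclusions [4,5]. Path-integral Monte Carlo simulations of symmetric mixtures, however, suggest that temperature leaves the miscibility condition unchanged [6].

The two-dimensional problem was studied by Roy, Ota, Recati and Dalfovo [7]. For a symmetric mixture of total density $n$, their Hartree-Fock (HF) theory gives a magnetic instability at

$$\frac{mk_BT_M}{\pi\hbar^2n}\simeq 1-\frac{g_{12}}{g}. \tag{1}$$

Their simulations of the stochastic Gross-Pitaevskii equation (SGPE) showed no sharp feature there, and they left the explanation open. We know of no proof, in any dimension, that heating separates a miscible Bose mixture once fluctuations are fully included.

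Here we give such a proof for the SGPE ensemble in two dimensions, and we replace Eq. (1) by an asymptotically exact formula for arbitrary masses and couplings. We begin with the phase diagram predicted by the Bogoliubov free energy. The construction follows Naidon and Petrov [8], who found at $T=0$ that quantum fluctuations let a mixed phase coexist with a single-component one. In our case the mechanism is thermal.

We then prove that this diagram is correct. An expansion alone cannot do so, because there is no condensate and because a rounded crossover can have the same limiting free energy as a transition. We use chessboard estimates [9], in the manner of proofs of order by disorder [10] and of forbidden gaps [11]. Nelson's method [12] makes the estimates independent of the cutoff. Transitions between isolated classical minima of two-dimensional field theories were established in Ref. [13]. Here the classical energy at fixed densities is convex, and fluctuations create the two phases.

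## II. Miscible-immiscible phase transition

### A. Bogoliubov theory

The energy of the two classical fields is

$$E=\int\Big[\sum_i\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+\frac12\sum_{i,j}g_{ij}|\psi_i|^2|\psi_j|^2\Big],$$

with $g_{11},g_{22}>0$. We define

$$\delta=1-\frac{g_{12}}{\sqrt{g_{11}g_{22}}}\in[0,1],\qquad r=\frac{m_2\sqrt{g_{22}}}{m_1\sqrt{g_{11}}},\qquad q=r-1,$$

and label the species so that $r\ge1$. For $\delta>0$ the interaction is strictly convex in the densities, so the ground state is uniformly mixed.

Given a reference density $n$, we measure lengths in units of $\xi=\hbar/\sqrt{4m_1g_{11}n}$ and set

$$\varepsilon=\frac{m_1k_BT}{\hbar^2n}=\frac{2\pi}{D},\qquad \rho_i=\sqrt{\frac{g_{ii}}{g_{11}}}\,\frac{n_i}{n},\qquad \Delta=\frac{\delta}{\varepsilon}.$$

Here $D$ is the phase-space density. For a given mixture we choose $n=n_1+\sqrt{g_{22}/g_{11}}\,n_2$, so that $\rho=(1-x,x)$.

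Let $\phi_i=\hbar\psi_i/\sqrt{m_ik_BT}$, and regard $\phi=(\phi_1,\phi_2)$ as a vector in $\mathbb R^4$. The local densities are $\rho(\phi)=\varepsilon(|\phi_1|^2,\,r|\phi_2|^2)$, and

$$\frac{E}{k_BT}=\int\Big[\tfrac12|\nabla\phi|^2+U(\rho(\phi))\Big],\qquad U(\rho)=\frac{(\rho_1+\rho_2)^2-2\delta\rho_1\rho_2}{8\varepsilon}. \tag{2}$$

The cutoff is a square grid of spacing $0<a\le1$, with nearest-neighbour gradients. Thus $\int$ means $a^2\sum_{\rm sites}$, and the dispersion is $\omega(k)=4a^{-2}\sum_j\sin^2(ak_j/2)$. We write $\int_k=\int d^2k/(2\pi)^2$ over the Brillouin zone, where $4k^2/\pi^2\le\omega\le k^2$.

A uniform field has two massless phase modes and two amplitude modes. The squared masses $M_\pm\ge0$ of the latter satisfy

$$M_++M_-=\rho_1+r\rho_2,\qquad M_+M_-=\delta(2-\delta)\,r\rho_1\rho_2. \tag{3}$$

The classical Bogoliubov free energy is

$$F=U+\mathcal G,\qquad \mathcal G=G(M_+)+G(M_-),\qquad G(M)=\frac12\int_k\Big[\ln\Big(1+\frac M\omega\Big)-\frac{M}{\omega+1}\Big]. \tag{4}$$

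We have $G(0)=G'(1)=0$, $\;G''=-\frac12\int_k(\omega+M)^{-2}$ and $G'''>0$. Hence $|G'(M)|\le C|\ln M|$ uniformly in $a$. The function $G$ and its derivatives at $M>0$ are continuous in $a\in[0,1]$, and $G=M(1-\ln M)/8\pi$ at $a=0$.

### B. Free energy near threshold

For $\varepsilon\to0$ at fixed $\Delta$, the sum $\rho_1+\rho_2$ is pinned and $M_-\to0$. On the segment $\rho=(1-y,y)$, and up to terms affine in $y$, $F$ reduces to

$$w(y)=\frac\Delta4y^2+G(1+qy),\qquad 0\le y\le1. \tag{5}$$

The second term is strictly concave unless $r=1$. It is the only thermal force favouring separation at this order.

The slope $\sigma(y)=[w(y)-w(0)]/y$ of the chord from the origin satisfies

$$\sigma'(y)=\int_0^1v\,w''(vy)\,dv=\frac{\Delta-\Theta(y)}4,\qquad \Theta(y)=4q^2\int_0^1v\,|G''(1+qvy)|\,dv. \tag{6}$$

For $r>1$, $\Theta$ is strictly decreasing, so $\sigma$ has a unique minimum point $x_*\in[0,1]$. It equals $0$ if $\Delta\ge\Theta(0)$, equals $1$ if $\Delta\le\Theta(1)$, and otherwise solves $\Theta(x_*)=\Delta$. It is continuous in $a$ and $\Delta$. For $r=1$ we have $\Theta=0$ and set $x_*=0$.

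We shall need the following property, valid if $r>1$ or $\Delta>0$:

**(P)** *For every $h$, the minimizers of $w(y)-hy$ on $[0,1]$ form a single point or the pair $\{0,x_*\}$.*

For $r=1$ this follows from strict convexity. For $r>1$, $w''$ is strictly increasing, so there is at most one minimizer other than $0$. If both $0$ and $y>0$ are minimizers, then $y$ minimizes $\sigma$, so $y=x_*$.

### C. Phase diagram

The convex envelope of $w$ is affine on $[0,x_*]$. A mixture of composition $x$ should therefore separate when $\Delta<\Theta(x)$, that is, above the temperature

$$\boxed{\;\frac{m_1k_BT_M}{\pi\hbar^2n}=\frac{\delta}{\pi\Theta(x)}\;\xrightarrow{\,a\to0\,}\;\frac{2x^2}{qx-\ln(1+qx)}\Big(1-\frac{g_{12}}{\sqrt{g_{11}g_{22}}}\Big).\;} \tag{7}$$

The coexisting phases are gas 1 alone and a mixture of composition $x_*$. For $a\to0$, separation first appears at small $x$ when $\delta D=q^2/2$, and it is complete when $\delta D\le q-\ln r$. As $r\to1$ the coefficient in Eq. (7) diverges, whereas HF theory gives the coefficient $1$.

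## III. Stochastic Gross-Pitaevskii theory

The stationary distribution of the SGPE is the classical Gibbs weight $\exp[-(E-\sum_i\mu_iN_i)/k_BT]$ [14]. We use it on the grid, in a periodic square of side $L$. Reference [7] used a sharp energy cutoff and hard walls instead.

Let $c=\int_k(\omega+1)^{-1}$. For a polynomial $P(\phi)$, let ${:}P{:}=e^{-c\nabla_\phi^2/2}P$. This Wick ordering changes $U(\rho(\phi))$ only by a term affine in $\rho$, which merely relabels the chemical potentials. We can therefore write

$$Z_L(\nu)=\int\mathcal D\phi\,\exp\Big\{-\int\Big[\tfrac12|\nabla\phi|^2+{:}U(\rho(\phi))-\nu\cdot\rho(\phi){:}\Big]\Big\}. \tag{8}$$

The measure at each site is $(a^2/2\pi)^2\exp(2a^2\int_k\ln\omega)\,d^4\phi$. We put $p_L=L^{-2}\ln Z_L$ and take $L\to\infty$ along $L/a=j!$. Section V A shows that $p_L$ decreases to a finite convex function $p(\nu)$.

The densities conjugate to $\nu$ are $\langle{:}\rho_i{:}\rangle$. So $n_i$ is counted net of the ideal-gas background $2c\,m_ik_BT/\hbar^2$, which is the same in every phase. The canonical free energy is

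$$f(\rho)=\sup_\nu\,[\nu\cdot\rho-p(\nu)].$$

We call *phases at $\nu$* the limits of $\nabla p(\nu')$ as $\nu'\to\nu$ through points of differentiability. Their convex hull is the subdifferential $\partial p(\nu)$ [15], on which $f$ is affine. The chemical potentials of a mixture of density $\rho$ are the $\nu$ with $\rho\in\partial p(\nu)$. The mixture is *phase separated* if $\rho$ is not itself one of the phases. In that case $p$ has a kink, and $\rho$ is shared among the phases by the lever rule.

Let $\hat F$ be the convex envelope of $F$ on $[0,\infty)^2$.

**Theorem 1 (equation of state).** *Fix $r\ge1$ and a compact set $\mathcal R\subset(0,\infty)^2$. There is $\varepsilon_0>0$ such that*

$$|f(\rho)-\hat F(\rho)|\le\varepsilon^{1/25}$$

*for all $\rho\in\mathcal R$, $\varepsilon\le\varepsilon_0$, $0<a\le1$ and $0\le\delta\le1$.*

**Theorem 2 (thermal demixing).** *Fix $r\ge1$ and $\zeta>0$. There is $\varepsilon_0>0$ such that the following hold for all $\varepsilon\le\varepsilon_0$, $0<a\le1$, $0\le\delta\le1$ and $\rho=(1-x,x)$ with $\zeta\le x\le1-\zeta$.*

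*(i) If $\Delta\le\Theta(x)-\zeta$, the mixture is phase separated. Every phase at its chemical potentials lies within $o(1)$ of $(1,0)$ or of $(1-x_*,x_*)$, and both kinds occur.*

*(ii) If $\Delta\ge\Theta(x)+\zeta$, every phase at its chemical potentials lies within $o(1)$ of $\rho$.*

*The terms $o(1)$ vanish as $\varepsilon\to0$, uniformly in $a$, $\delta$ and $x$.*

For $r>1$ we have $\Delta/\Theta(x)=T_M/T$, and $\varepsilon_0$ does not depend on $\delta$. So for every small $\delta>0$ the mixture is uniform at $T=0$ and separated from just above $T_M$ up to $k_BT=\varepsilon_0\hbar^2n/m_1$.

The background changes the densities by a relative amount $O(\varepsilon c)$, with $c\le C(1+\ln a^{-1})$. The same conclusion therefore holds at fixed total atom numbers whenever $\varepsilon\ln a^{-1}\to0$.

## IV. Equilibrium in a finite box

We call $\nu$ *admissible* if $\nu=\nabla U(\bar\rho)+b$ with $\bar\rho\in[0,K]^2$ and $|b|\le K$. Below, $\nu$ is admissible and $\varepsilon$ is small. Constants $C$ depend only on $r$ and $K$, and never on $a$ or $\delta$. Define

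$$W(\rho)=F(\rho)-\nu\cdot\rho,\qquad p_0(\nu)=-\min_{\rho\ge0}W.$$

In this section we add the constant $U(\bar\rho)$ to both the potential and $W$, which shifts $p$ and $p_0$ equally. With $Q(\rho)=U(\rho-\bar\rho)$, the potential becomes $P(\phi)=Q(\rho(\phi))-b\cdot\rho(\phi)$, and $W=Q-b\cdot\rho+\mathcal G$.

The quadratic form $U$ obeys

$$U(t)\ge\frac{(t_1+t_2)^2}{16\varepsilon},\qquad U(t)\ge\frac{\Delta|t|^2}{8},\qquad|\nabla U|^2\le\frac{CU}\varepsilon. \tag{9}$$

Since $|\mathcal G|\le C(1+|\rho|^{3/2})$, it follows for $\rho\ge0$ that

$$1+|\rho|\le C(1+\sqrt{\varepsilon Q}),\qquad W\ge\tfrac12Q-C,\qquad|\min W|\le C. \tag{10}$$

Let $\mathcal M(\phi)=\sum_{ij}\partial_i\partial_jU\;\nabla_\phi\rho_i\otimes\nabla_\phi\rho_j$. Its eigenvalues are $0,0,M_+,M_-$. Direct differentiation gives

$$\begin{gathered}|P''-\mathcal M|\le C(\sqrt{\varepsilon Q}+\varepsilon),\qquad|P''|\le C(1+|\rho|),\\ |P'''|\le C\sqrt{\varepsilon|\rho|},\qquad|P''''|\le C\varepsilon.\end{gathered} \tag{11}$$

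### A. Gaussian estimates

Choose an even multiple $\ell$ of $a$ with $\varepsilon^{-1/40}\le\ell\le\varepsilon^{-1/40}+2$, so that $\sqrt\varepsilon\le C\ell^{-20}$. On the torus of side $\ell$ write $\phi=u+\eta$, where $u$ is constant and $\int\eta=0$.

Under the kinetic weight, the four components of $\eta$ are independent Gaussian fields with covariance $\mathcal C(z)=\ell^{-2}\sum_{k\ne0}e^{ikz}/\omega$. Let $\eta_\Lambda$ and $\mathcal C_\Lambda$ be the parts with $|k|\le\Lambda$, where $\Lambda\ge\ell$.

*Determinants.* For $0<M\le C$, four derivatives of $\ln(\omega+M)$ along an axis are bounded by $C(k^2+M)^{-2}$. Poisson summation and four integrations by parts then give

$$\Big|\sum_k\ln(\omega+M)-\ell^2\int_k\ln(\omega+M)\Big|\le\frac{C}{M\ell^2}.$$

In the same way $\ell^{-2}\sum_k(\omega+1)^{-1}=c+O(\ell^{-4})$, and hence $\mathcal C(0)=c+O(\ln\ell)$. We conclude that, for $0\le M\le C$,

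$$G_\ell(M):=\frac12\Big[\sum_{k\ne0}\ln(\omega+M)-\ell^2\int_k\ln\omega-\ell^2cM\Big]=\ell^2G(M)+O(\ln\ell). \tag{12}$$

For $M\ge\ell^{-2}$ this is the Poisson estimate. For smaller $M$ it follows from $G_\ell'=O(\ell^2\ln\ell)$ and $\ell^2G(M)=O(\ln\ell)$.

*Monomials.* The Hausdorff-Young inequality gives

$$\|\mathcal C\|_4,\ \|\mathcal C_\Lambda\|_4\le C\ell^{1/2},\qquad\|\mathcal C-\mathcal C_\Lambda\|_4\le C\Lambda^{-1/2}.$$

Consider the integral of a monomial of degree $1\le j\le4$ in $\eta$, Wick ordered with respect to $\mathcal C(0)$. By Wick's theorem and Hölder's inequality, its second moment is at most $j!\,\ell^2\int|\mathcal C|^j\le C\ell^4$. Its mean square distance from its conditional expectation given $\eta_\Lambda$ is at most $j!\,\ell^2\int|\mathcal C^j-\mathcal C_\Lambda^j|\le C\ell^4\Lambda^{-1/2}$.

Changing the ordering constant to $c$ adds lower monomials with coefficients $O(\ln^2\ell)$. Therefore every $Y=\int{:}\eta_{\alpha_1}\cdots\eta_{\alpha_j}{:}$ obeys

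$$\|Y\|_2\le C\ell^3,\qquad\|Y-\mathbb E[Y|\eta_\Lambda]\|_2\le C\ell^3\Lambda^{-1/4}. \tag{13}$$

The first bound also holds with a bounded weight in the integral.

The average of $\eta_\alpha$ along a grid segment of length $\ell/2$ has variance at most $C\sum_{j\in\mathbb Z^2\setminus0}(1+j_1^2)^{-1}|j|^{-2}\le C$.

Finally, hypercontractivity [16] gives, for any polynomial $Y$ of degree at most four in Gaussian variables,

$$\mathbb P(|Y|>v\|Y\|_2)\le Ce^{-\sqrt v/C}. \tag{14}$$

### B. Weight of atypical blocks

A *block* $B$ is a closed square of side $\ell/2$ with corners on the grid. We assign it five density *readings*.

- The reading $R(B)$ is the average of ${:}\rho(\phi){:}$ over $B$, with weight $1/2$ on edge sites and $1/4$ on corners.
- The other four are $\rho(\phi_e)$, where $\phi_e$ is the average of $\phi$ along an edge $e$.

The block is *$\kappa$-good* if all five readings lie within $1/\ell$ of a single $\rho'\ge0$ with $W(\rho')<\min W+\kappa$. Otherwise it is *$\kappa$-bad*. For $\kappa=0$ every block is bad. We write $Z_\ell(A)$ for the integral (8) restricted to an event $A$.

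**Lemma 1.** *For $0\le\kappa\le1$,* $\;Z_\ell(B\text{ is }\kappa\text{-bad})\le\ell^Ce^{\ell^2(p_0-\kappa)}$.

*Proof.* We have

$$Z_\ell(A)=\mathcal N\int d^4u\;\mathbb E[1_Ae^{-I}],\qquad I=\int{:}P(u+\eta){:},$$

where $\mathcal N=(\ell^2/2\pi)^2e^{-4G_\ell(0)}\le\ell^C$. Taylor's formula writes $I$ as $\ell^2P(u)$ plus the monomials $Y$ of degrees $2,3,4$, with coefficients bounded by (11). The linear term vanishes.

Let $\mathcal T$ be the event that the following are all at most $\ell^{12}$ in modulus: these monomials, the block averages of $\eta_\alpha$ and ${:}\eta_\alpha^2{:}$, and the edge averages of $\eta_\alpha$. By (13) and (14), $\mathbb P(\mathcal T^c)\le Ce^{-\ell^{9/2}/C}$.

*Step 1: the complement of $\mathcal T$.* Regard the components of $u$ as independent centred Gaussians of variance $1/\varepsilon$, and put $J=I-\varepsilon|u|^2/2$. The contribution of $\mathcal T^c$ is at most $\ell^C\,\mathbb E[1_{\mathcal T^c}e^{-J}]$.

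The conditional expectation $J_\Lambda=\mathbb E[J|u,\eta_\Lambda]$ has the same form as $J$. In it, $\eta$ is replaced by $\eta_\Lambda$, and $c$ by $c'=c-\mathcal C(0)+\mathcal C_\Lambda(0)=O(\ln\Lambda)$. By (10) and (11), pointwise,

$$e^{-c'\nabla_\phi^2/2}P-\rho_1-\rho_2\ge Q-C(1+|c'|)(1+\sqrt Q)-Cc'^2\ge-C(1+c'^2).$$

Also, $\varepsilon|u|^2$ is at most the spatial average of $\rho_1+\rho_2$ for the field $u+\eta_\Lambda$. Hence $J_\Lambda\ge-C_1\ell^2\ln^2\Lambda$.

The Taylor coefficients in (11) have bounded second moments in $u$. Equation (13) thus gives $\|J-J_\Lambda\|_2\le C\ell^3\Lambda^{-1/4}$. For $\Lambda\ge\ell^{64}$, Eq. (14) yields

$$\mathbb P(J<-C_1\ell^2\ln^2\Lambda-1)\le Ce^{-\ell^{5/2}\Lambda^{1/16}/C}.$$

Summing over $\Lambda=2^j\ell^{64}$, we get $\mathbb E\,e^{-2J}\le e^{C\ell^2\ln^2\ell}$. By the Cauchy-Schwarz inequality, $\mathcal T^c$ contributes at most $e^{-\ell^4}$.

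*Step 2: large zero mode.* On $\mathcal T$ we have $I\ge\ell^2Q-C\ell^{12}(1+\sqrt{\varepsilon Q})$, where $Q$ is evaluated at $\rho(u)$. If $Q>\ell^{12}$, this exceeds $\ell^2Q/2$. Since $\int e^{-Q}d^4u\le C\varepsilon^{-2}$, this region also contributes at most $e^{-\ell^4}$.

*Step 3: the remaining region.* If $Q\le\ell^{12}$, then $|\rho(u)|\le C$, so these $u$ fill a volume at most $C\varepsilon^{-2}\le\ell^C$. On $\mathcal T$, Eq. (11) gives

$$I=\ell^2P(u)+\frac12\int{:}\eta\cdot\mathcal M(u)\eta{:}+O(\sqrt\varepsilon\,\ell^{18}),$$

and the error is $O(\ell^{-2})$. Moreover, all five readings equal $\rho(u)+O(\ell^{-8})$. The block can therefore be bad only if $W(\rho(u))\ge\min W+\kappa$.

For such $u$ we drop the restrictions on $\eta$ and do the Gaussian integral. By (12),

$$\mathcal N\,\mathbb E[1_{\mathcal T}e^{-I}]\le\ell^C\exp\{-\ell^2P(u)-\operatorname{tr}G_\ell(\mathcal M(u))\}\le\ell^{C}e^{-\ell^2W(\rho(u))}.$$

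We integrate over $u$. Since $|p_0|\le C$, the contributions of Steps 1 and 2 are absorbed. ∎

### C. Variational bound

Choose $u$ so that $\rho(u)$ minimizes $W$. Then $Q\le C$ by (10). We apply the Gibbs-Bogoliubov inequality to (8) with the Gaussian trial measure of mean $u$ and covariance $(\omega+\mathcal M')^{-1}$, where $\mathcal M'=\mathcal M(u)+\varepsilon$.

As $L\to\infty$, its on-site covariance is $c+\mathcal S$, with $\mathcal S=2G'(\mathcal M')=O(\ln\varepsilon^{-1})$. The inequality reads

$$-p\le P(u)+\operatorname{tr}G(\mathcal M')+\tfrac12\operatorname{tr}[(P''(u)-\mathcal M')\mathcal S]+O(\varepsilon|\mathcal S|^2).$$

With (11) and $|G'(M)|\le C|\ln M|$, this gives

$$p\ge p_0-C\sqrt\varepsilon\,\ln\varepsilon^{-1}. \tag{15}$$

## V. Equilibrium phases

### A. Equation of state

Tile the torus of side $L$, a multiple of $\ell$, by blocks. Let $A$ be an event in one block that is invariant under the reflections of the block. Let $A^{\rm all}$ be the event that it occurs in every block. Then

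$$Z_L(A^{\rm all})\le Z_\ell(A^{\rm all})^{L^2/\ell^2}. \tag{16}$$

Indeed, consider the transfer operator $\mathcal K$ across one column of blocks, with the constraint inserted and the boundary weights shared equally. It is real, symmetric and Hilbert-Schmidt. Hence $\operatorname{Tr}\mathcal K^{2j}\le(\operatorname{Tr}\mathcal K^2)^j$, and applying this in each direction gives (16).

Without a constraint, the same argument shows that $p_L$ decreases along $L/a=j!$, for every $\nu$. Any Gaussian trial measure shows that the limit is finite. Lemma 1 with $\kappa=0$ and Eq. (15) now give, for admissible $\nu$ and large $L$,

$$p_0-C\ell^{-2}\le p\le p_L\le p_\ell\le p_0+C\ell^{-2}\ln\ell. \tag{17}$$

In particular $|p-p_0|\le\varepsilon^{1/25}$.

*Proof of Theorem 1.* We must show that the suprema defining $f$ and $\hat F$ are attained at admissible $\nu$. Write $\nu=\nabla U(\rho)+\lambda$ and consider the concave functions

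$$H(\lambda)=\nu\cdot\rho-p(\nu)-U(\rho),$$

$$H_0(\lambda)=\nu\cdot\rho-p_0(\nu)-U(\rho)=\min_{t:\,\rho+t\ge0}[U(t)+\mathcal G(\rho+t)-\lambda\cdot t].$$

Their suprema are $f(\rho)-U(\rho)$ and $\hat F(\rho)-U(\rho)$.

Choose $d>0$ smaller than the distance from $\mathcal R$ to the axes. There is a constant $C_0$, depending only on $r$, $\mathcal R$ and $d$, such that $H_0(0)\ge-C_0$ and $|\mathcal G(\rho+t)|\le C_0$ for $|t|\le d$.

Take $K\ge(2C_0+1)/d$, large enough that all these $\rho+t$ lie in $[0,K]^2$. Every $\lambda$ in the compact convex set

$$\mathcal V=\{\nabla U(t)+b:\ |t|\le d,\ |b|\le K\}$$

then gives an admissible $\nu$.

At a boundary point of $\mathcal V$ with outer unit normal $e$, we have $\lambda\cdot(de)\ge2U(de)+dK$. The choice $t=de$ gives

$$H_0(\lambda)\le C_0-dK\le H_0(0)-1.$$

Since $|H-H_0|\le\varepsilon^{1/25}<1/2$ on $\mathcal V$, both concave functions attain their global maxima in $\mathcal V$, and only there. These maxima differ by at most $\varepsilon^{1/25}$. ∎

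The proof also locates the chemical potentials of the mixture. They are admissible and satisfy $H_0(\lambda)\ge-C_0-1$, so that

$$\lambda\cdot t\le U(t)+2C_0+1\qquad\text{for }|t|\le d. \tag{18}$$

### B. Forbidden densities

Let $\mathcal Y=\{\rho'\ge0:\ W(\rho')\le\min W+2/\ell\}$. By (10), this set is bounded and $Q\le C$ on it.

**Lemma 2.** *Suppose that $\mathcal Y$ is covered by one disc of radius $\tau$, or by two such discs separated by more than $2/\ell$. Then every phase at $\nu$ lies within $3\tau+C/\ell$ of one of the centres.*

*Proof.* Let $p$ be differentiable at $\nu'$. Take $\nu'$ so close to $\nu$ that all points within $1/\ell$ of minimizing its function $W$ belong to $\mathcal Y$. We work at $\nu'$, and "good" means $1/\ell$-good.

The measure (8) has nearest-neighbour couplings, so it is reflection positive across lines of sites. The chessboard estimate [9] therefore applies. It states that, for nonnegative reflection-invariant block functions $X_j$ placed on distinct blocks $B_j$,

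$$\Big\langle\prod_jX_j(B_j)\Big\rangle\le\prod_j\Big\langle\prod_BX_j(B)\Big\rangle^{\ell^2/4L^2}.$$

Combining it with (16), (17) and Lemma 1, the probability that $j$ given blocks are all bad is at most $\mathfrak z^j$, where

$$\mathfrak z=\big[Z_\ell(B\text{ bad})\,e^{-p\ell^2}\big]^{1/4}\le e^{-\ell/5}.$$

Now apply the estimate to $X=\exp(\pm\ell^2R_i/4)$. The product of $X$ over all blocks shifts $\nu'_i$ by $\pm1$. By (17), this changes $p_L$ by at most $C$. Hence $\langle X\rangle\le e^{C\ell^2}$, and so $\langle|R(B)|^2\rangle\le C$.

Take any two blocks $B$ and $B'$. With probability at least $1-C\mathfrak z$, they are good and are joined by a chain of good blocks sharing edges. This is the Peierls argument. If both are good but not joined, a closed contour of $j\ge4$ edges surrounds one of them or winds around the torus, and it is bordered on one side by at least $j/4$ bad blocks. There are at most $C^j$ such contours, and the sum of $C^j\mathfrak z^{j/4}$ is $O(\mathfrak z)$.

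Two good blocks sharing an edge share a reading, so their points $\rho'$ are within $2/\ell$ of each other. All the points $\rho'$ along a chain therefore lie in the same disc. Using the second moment of $R$ on the exceptional event, we find

$$\langle|R(B)-R(B')|\rangle\le2\tau+C/\ell,\qquad\langle\operatorname{dist}(R(B),\text{centres})\rangle\le\tau+C/\ell.$$

Averaging over $B'$ shows that the global density $\bar R=L^{-2}\int{:}\rho{:}$ obeys

$$\langle\operatorname{dist}(\bar R,\text{centres})\rangle\le3\tau+C/\ell.$$

Since $p$ is differentiable at $\nu'$, the exponential Chebyshev inequality gives $\bar R\to\nabla p(\nu')$ in probability. Thus $\nabla p(\nu')$ obeys the same bound. Finally, let $\nu'\to\nu$. ∎

### C. Phase separation

*Proof of Theorem 2.* By compactness, it suffices to treat sequences with $\varepsilon\to0$ along which $a$, $x$ and $\Delta$ converge, allowing $\Delta\to\infty$. Below, $x$, $w$, $\Theta$ and $x_*$ refer to the limiting parameters. Let $\nu=\nabla U(\rho)+\lambda$ be chemical potentials of the mixture.

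Suppose first that $\Delta\to\infty$. By (9), the bound $Q\le C$ forces the diameter of $\mathcal Y$ to vanish. By Lemma 2, so does the diameter of the set of phases. Its convex hull contains $\rho$, which proves (ii) in this case.

Now let $\Delta$ stay bounded. We use (18) with $t=\pm(\sqrt\varepsilon,0)$ and with $t=\pm(-d,d)/\sqrt2$. This gives $|\lambda_1|\le C/\sqrt\varepsilon$ and $|\lambda_2-\lambda_1|\le C$, where $C$ may now depend on the bound on $\Delta$. Up to a constant,

$$W(\rho+t)=\frac{(t_1+t_2-4\varepsilon\lambda_1)^2}{8\varepsilon}-\frac\Delta4t_1t_2+\mathcal G(\rho+t)-(\lambda_2-\lambda_1)t_2.$$

The first term confines $\mathcal Y$ to within $O(\sqrt\varepsilon)$ of the segment $(1-y,y)$, $0\le y\le1$. It can be made zero by rescaling any point of that segment by a factor $1+O(\sqrt\varepsilon)$.

Along a subsequence, the remaining terms converge uniformly near the segment to $w(y)-hy$ plus a constant, for some $h$. Hence $\mathcal Y$ lies within $o(1)$ of the points $(1-y,y)$ with $y$ minimizing $w-hy$.

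By (P) there are at most two such points, and by Lemma 2 every phase is within $o(1)$ of one of them. Since $\rho$ is a convex combination of phases, $x$ lies in the convex hull of the minimizers.

In case (i), Eq. (6) gives $0<x<x_*$ and $\sigma(x)>\sigma(x_*)$. So $w(x)$ lies strictly above the chord from $0$ to $x_*$, and $x$ cannot be a minimizer. The minimizers must be the pair $\{0,x_*\}$. As $x$ lies strictly between them, phases of both kinds occur and $\rho$ is not a phase.

In case (ii), $x>x_*$, which excludes the pair. The unique minimizer is then $x$, and all phases converge to $\rho$. ∎

## VI. Spin response

We now return to the symmetric mixture of Ref. [7], for which $r=1$. Here the convex envelope in Theorem 1 can be dropped.

To see this, note that

$$\mathcal G(\rho)\ge\hat F(\rho)-U(\rho)\ge H_0(0)=\min_t[U(t)+\mathcal G(\rho+t)].$$

At the minimizer, $|t|\le C$ and $U(t)\le C$. By (9), $|t_1+t_2|$ and $\delta|t|$ are $O(\sqrt\varepsilon)$. For $r=1$, both expressions in (3) then change by $O(\sqrt\varepsilon)$, so $M_\pm$ change by $O(\varepsilon^{1/4})$. It follows that $\hat F=F+O(\varepsilon^{1/5})$.

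Let $s=(n_1-n_2)/n$ and $\bar g=g_{12}/g$. For $|s|$ bounded away from $1$, uniformly in $0\le\bar g\le1$ and in the cutoff,

$$\begin{gathered}f(s)-f(0)=\frac{\Delta s^2}{16}+\mathcal G(s)-\mathcal G(0)+O(\varepsilon^{1/25}),\\ M_\pm=\tfrac12\Big[1\pm\sqrt{\bar g^2+(1-\bar g^2)s^2}\Big].\end{gathered} \tag{19}$$

The HF line (1) is $\Delta=1/\pi$. Along it $\bar g\to1$, so $\mathcal G(s)-\mathcal G(0)\to0$. The exact cost of polarizing the gas therefore tends to its full $T=0$ value, precisely where HF theory makes its curvature vanish. Theorem 2(ii) also excludes macroscopic separation there.

For $a\to0$, the curvature at $s=0$ of the explicit terms in (19) defines the spin susceptibility

$$\frac{\kappa_M(0)}{\kappa_M(T)}=1-\frac1D\,\frac{g+g_{12}}{g_{12}}\ln\frac{g+g_{12}}{g-g_{12}}. \tag{20}$$

Theorem 1 justifies this as the curvature of a formula for free-energy differences. It does not control pointwise second derivatives of $f$.

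To the same order, HF theory gives $1-2g/[D(g-g_{12})]$ for this ratio. The two expressions agree at $g_{12}=0$, but the HF pole at $g_{12}=g$ is replaced by a logarithm.

Reference [7] locates the HF divergence for $\bar g=0.9$ at $D\approx24$, where Eq. (20) gives about $0.75$. This value lies outside the proven asymptotic range. It is consistent with the simulations of Ref. [7], in which the spin sound velocity did not vanish.

## VII. Conclusions

Heating does separate miscible two-dimensional Bose mixtures in the SGPE ensemble. The transition is of first order, it occurs near threshold for every $r\ne1$, and Eq. (7) gives its temperature asymptotically, uniformly in the cutoff. Its driving force is the dependence of the amplitude-mode mass on composition. That dependence vanishes when $m_1^2g_{11}=m_2^2g_{22}$, which includes the symmetric mixtures simulated in Refs. [6,7].

An experimental test needs an asymmetric mixture. For the potassium mixture with $r\approx2.7$ proposed in Ref. [8], Eq. (7) at $x=1/2$ predicts separation for $\delta\lesssim0.94/D$.

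The results have four limitations:

- The threshold $\varepsilon_0$ has not been estimated numerically.
- Below $T_M$, we prove that any density discontinuity vanishes as $\varepsilon\to0$, but not that it is exactly zero.
- The theorems concern equilibrium, and say nothing rigorous about sound propagation or damping.
- They concern classical fields. Quantum fluctuations shift the threshold in $\delta$ by an amount of order $mg/\hbar^2$, up to logarithms [8]. We expect Eq. (7) to describe the quantum gas when this shift is small compared with $1/D$, but we have not proved it.

## References

[1] C. J. Pethick and H. Smith, *Bose-Einstein Condensation in Dilute Gases* (Cambridge University Press, 2008).

[2] M. Ota, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **123**, 075301 (2019).

[3] M. Ota and S. Giorgini, Phys. Rev. A **102**, 063303 (2020).

[4] O. Hryhorchak and V. Pastukhov, arXiv:1904.12351.

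[5] Y.-H. Chen and R. Liao, arXiv:2508.11263.

[6] G. Spada, L. Parisi, G. Pascual, N. G. Parker, T. P. Billam, S. Pilati, J. Boronat, and S. Giorgini, SciPost Phys. **15**, 171 (2023).

[7] A. Roy, M. Ota, A. Recati, and F. Dalfovo, Phys. Rev. Research **3**, 013161 (2021); arXiv:2010.01933.

[8] P. Naidon and D. S. Petrov, Phys. Rev. Lett. **126**, 115301 (2021).

[9] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in *Methods of Contemporary Mathematical Statistical Physics*, Lecture Notes in Mathematics 1970 (Springer, 2009).

[10] M. Biskup, L. Chayes, and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

[11] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

[12] E. Nelson, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966); B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory* (Princeton University Press, 1974), Chap. V.

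[13] J. Glimm, A. Jaffe, and T. Spencer, Commun. Math. Phys. **45**, 203 (1975); J. Z. Imbrie, Commun. Math. Phys. **82**, 261 (1981).

[14] P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and C. W. Gardiner, Adv. Phys. **57**, 363 (2008).

[15] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorem 25.6.

[16] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Theorem 6.7.
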